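\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\J}{\mathsf J}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\FF}{\mathfrak F}
\newcommand{\BB}{\mathfrak B}

\title[Transitivity of mutation over arbitrary algebras]{Transitivity of mutation of flags of wide subcategories over arbitrary finite-dimensional algebras}
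\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over every finite-dimensional algebra, any two complete $\tau$-exceptional sequences are connected by mutations of flags of wide subcategories. The flags used are the maximal chains of a poset defined by stability conditions, and we prove that this poset is always homotopy Cohen--Macaulay.
\end{abstract}
\maketitle

\section*{Introduction}

Over a hereditary algebra, any two complete exceptional sequences are related by mutations. This is a theorem of Crawley-Boevey \cite{cb} and Ringel \cite{rin}. For a general finite-dimensional algebra $\Lambda$, the role of exceptional sequences is played by the $\tau$-exceptional sequences of Buan and Marsh \cite{bm}, and Buan, Hanson and Marsh \cite{bhm} defined a mutation operation for these. It is transitive for Nakayama algebras \cite{bkt}, for path algebras over commutative local algebras \cite{nonis}, and for all $\tau$-tilting finite algebras \cite{bhm2}. It is not transitive in general. For algebras with two simple modules its orbits are counted by the components of the $\tau$-tilting exchange graph, and this graph can be disconnected \cite[Thm.~0.6 and Sect.~8]{bhm}.

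Suppose that $\Lambda$ has $n$ simple modules. A complete $\tau$-exceptional sequence is determined by its flag of $\tau$-perpendicular categories
$$0=\W_0\subset \W_1\subset\cdots\subset \W_n=\mods\Lambda,$$
in which $\W_i$ is a wide subcategory with $i$ simple objects. A mutation of the sequence changes a single term of the flag. We take this as the definition of mutation of flags, and allow as terms all wide subcategories obtained from $\mods\Lambda$ by repeatedly passing to finitely many stable objects for some stability condition. We call these subcategories \emph{numerical}. Every $\tau$-perpendicular category is numerical. When $\Lambda$ is $\tau$-tilting finite there are no others, so the numerical flags are just the complete $\tau$-exceptional sequences.

In this paper, we prove that mutation of complete numerical flags is transitive \emph{for every finite-dimensional algebra} (Theorem~\ref{thm:transitive}). In particular, it connects any two complete $\tau$-exceptional sequences, whatever the structure of the exchange graph. This is the lowest-dimensional consequence of an analogue of the Solomon--Tits theorem for flags of subspaces: the complex of numerical flags is homotopy equivalent to a wedge of spheres of dimension $n-2$, and the corresponding statement holds for every interval (Theorem~\ref{thm:CM}). The transitivity theorems of \cite{cb} and \cite{bhm2} both follow from this, given their special cases for pairs. Earlier results on the topology of such complexes concern finite posets. They include the shellability of finite noncrossing partition lattices \cite{abw} and of the lattice of wide subcategories of a representation-directed algebra \cite{bah}.

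The theorem has two limitations. First, it concerns flags and not the operators of \cite{bhm}. For $n=2$ any two flags differ by one mutation, so its content begins with $n=3$. Second, the flags along a connecting path need not come from $\tau$-exceptional sequences. Remark~\ref{rem:example} shows why our argument needs the additional flags. We do not know whether they can always be avoided, or whether the theorem extends to flags of arbitrary wide subcategories.

As in \cite{rin}, the strategy is to move towards the simple modules. The way to do so is read off from the faces of the cone of weights for which a given subcategory is semistable. The link between such faces and stable composition factors is due to Derksen and Weyman \cite{dw} for general representations of quivers; see also the Harder--Narasimhan polytopes of \cite{bakt}. Section~\ref{sec1} contains the preliminary material, and the main results are proved in Section~\ref{sec2}.

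\section{Background}\label{sec1}

Throughout, $\Lambda$ is a finite-dimensional algebra over an arbitrary field $\Bbbk$, with $n$ simple modules up to isomorphism. We write $\mods\Lambda$ for the category of finite-dimensional left $\Lambda$-modules, $\tau$ for its Auslander--Reiten translate, and $\ell(M)$ for the length of a module $M$. Subcategories are full and closed under isomorphisms, and modules are counted up to isomorphism.

\subsection{Wide subcategories}

A subcategory $\V$ of $\mods\Lambda$ is \emph{wide} if it is closed under kernels, cokernels and extensions. It is then an abelian length category. Its set $\simp\V$ of simple objects consists of pairwise Hom-orthogonal bricks, and $\V=\Filt(\simp\V)$ is the category of modules filtered by them \cite{rin76}. The \emph{rank} $\rk\V$ is the cardinality of $\simp \V$. Rank need not increase with inclusion. For example, the module category of the Kronecker quiver has rank two, and over an infinite field it contains wide subcategories of every finite rank.

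The \emph{Serre subcategories} of $\V$ are those of the form $\Filt\mathcal S$ with $\mathcal S\subseteq\simp\V$. For wide subcategories $\W\subseteq\V$, we let $\supp_\V\W$ be the smallest Serre subcategory of $\V$ containing $\W$. Its simple objects are the composition factors in $\V$ of the simple objects of $\W$, so it has finite rank if $\W$ does. We say that $\V$ is a \emph{refinement} of $\W$ if $\supp_\V\W=\V$. At the other extreme, $\W$ is Serre in $\V$ if and only if $\supp_\V\W=\W$. Note that $\supp_\V\W$ is always a refinement of $\W$.

If $\W\subseteq\Y\subseteq\V$, then $\Y\cap\supp_\V\W$ is a Serre subcategory of $\Y$ containing $\W$. Hence
\begin{equation}\label{eq:supp}
\supp_\Y\W\subseteq\supp_\V\W\subseteq\supp_\V\Y .
\end{equation}
It follows that a refinement of a refinement is a refinement, and that every refinement of $\W$ contained in $\V$ is contained in $\supp_\V\W$. It also follows that if $\V$ refines $\W$, then $\V$ refines every $\Y$ between them.

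For a wide subcategory $\W$ of finite rank, we set
$$\|\W\|=\sum_{B\in\simp\W}\ell(B)^2.$$

\begin{lemma}\label{lem:size}
Let $\Y\neq\Z$ be wide subcategories of finite rank. If $\Y$ is a Serre subcategory of $\Z$ or a refinement of $\Z$, then $\|\Y\|<\|\Z\|$.
\end{lemma}

\begin{proof}
The first case is clear. Suppose that $\Y$ refines $\Z$. For $B\in\simp\Z$ we have $\ell(B)^2\geq\sum_C\ell(C)^2$, where $C$ runs through the distinct composition factors of $B$ in $\Y$. The inequality is strict unless $B\in\simp\Y$. Every $C\in\simp\Y$ occurs for some $B$, and since $\Y\neq\Z$, some $B$ is not simple in $\Y$. Summing over $B$ gives the result.
\end{proof}

Enomoto \cite[Thm.~2.5(2)]{eno} proved that a module $M$ has only finitely many submodules $X$ with $\Hom(X,M/X)=0$. We use this in the following form.

\begin{lemma}\label{lem:finite}
For a module $M$, let $\BB(M)$ be the set of bricks which are composition factors of $M$ in some wide subcategory containing $M$. Then $\BB(M)$ is finite.
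\end{lemma}

\begin{proof}
We use induction on $\ell(M)$, and may assume $M\neq 0$. Let $\V$ be a wide subcategory containing $M$, let $C$ be a simple subobject of $M$ in $\V$, and let $X$ be the largest subobject of $M$ lying in $\Filt C$. By maximality, $\Hom(X,M/X)=0$.

If $X\neq M$, then the composition factors of $M$ in $\V$ lie in $\BB(X)\cup\BB(M/X)$. This set is finite by induction, and there are only finitely many possibilities for $X$.

If $X=M$, then $C$ is the only composition factor. It is the image of an endomorphism of $M$, and the image of every nonzero endomorphism lies in $\Filt C$. So $C$ is characterized, independently of $\V$, as the shortest nonzero image of an endomorphism of $M$.
\end{proof}

\subsection{Stability and numerical subcategories}

Let $\V$ be a wide subcategory of finite rank. A \emph{weight} on $\V$ is a homomorphism $\theta\colon K_0(\V)\to\mathbb R$, so the weights form a vector space of dimension $\rk\V$. Following King \cite{king}, an object $M\in\V$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(X)\leq 0$ for every subobject $X$ of $M$ in $\V$. It is \emph{$\theta$-stable} if, in addition, $M\neq0$ and $\theta(X)<0$ whenever $0\neq X\neq M$. The semistable objects form a wide subcategory $\V_\theta$, possibly of infinite rank, whose simple objects are the stable objects. A subobject $X$ of a semistable object is itself semistable if $\theta(X)=0$.

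\begin{definition}\label{def:numerical}
A wide subcategory $\Z\subseteq\V$ of finite rank is \emph{stable in $\V$} if it is a Serre subcategory of $\V_\theta$ for some weight $\theta$ on $\V$. It is \emph{numerical} if there is a chain
$$\Z=\Z_k\subseteq\Z_{k-1}\subseteq\cdots\subseteq\Z_0=\mods\Lambda$$
of wide subcategories of finite rank, with $k\geq0$, in which each $\Z_{j+1}$ is stable in $\Z_j$.
\end{definition}

Taking $\theta=0$ shows that Serre subcategories of $\V$ are stable in $\V$. For a wide subcategory $\W\subseteq\V$ of finite rank, let
$$\Theta_\V(\W)=\{\theta\mid\W\subseteq\V_\theta\}.$$
This is the set of weights with $\theta(B)=0$ and $\theta(X)\leq0$ for all $B\in\simp\W$ and all subobjects $X$ of $B$ in $\V$. These subobjects have only finitely many classes in $K_0(\V)$, so $\Theta_\V(\W)$ is a polyhedral cone. If both $\theta$ and $-\theta$ lie in it, then $\theta$ vanishes on $\supp_\V\W$. So the cone contains no line when $\V$ refines $\W$.

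For $\theta\in\Theta_\V(\W)$ we write
$$\V(\W,\theta)=\supp_{\V_\theta}\W .$$
This is a refinement of $\W$ which is stable in $\V$. It equals $\W$ if and only if all simple objects of $\W$ are $\theta$-stable.

\begin{lemma}\label{lem:face}
Let $\W\subseteq\Z\subseteq\V$ be wide subcategories of finite rank such that $\Z$ refines $\W$. For $\theta\in\Theta_\V(\W)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\theta$ vanishes on all objects of $\Z$.
\item[(b)] $\theta\in\Theta_\V(\Z)$.
\item[(c)] $\Z\subseteq\V(\W,\theta)$.
\end{itemize}
Moreover, $\Theta_\V(\Z)$ is a face of $\Theta_\V(\W)$.
\end{lemma}

\begin{proof}
Fix a composition series in $\Z$ of each $B\in\simp\W$. Every simple object of $\Z$ is a factor in one of these series. Hence (a) holds if and only if $\theta(X)=0$ for every term $X$ of every series. In that case all these terms are semistable, and so are the factors, which gives (b). If (b) holds, then $\Z$ is a refinement of $\W$ contained in $\V_\theta$, which gives (c). Clearly (c) implies (a).

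Finally, $\Theta_\V(\Z)$ is contained in $\Theta_\V(\W)$, and we have just seen that it is obtained by turning some of the inequalities $\theta(X)\leq 0$ into equalities. So it is a face.
\end{proof}

The next lemma is the only place where the chain in Definition~\ref{def:numerical} is needed.

\begin{lemma}\label{lem:nonzero}
Let $\Z$ be numerical and let $\V\neq\Z$ be a refinement of $\Z$. Then $\Theta_\V(\Z)\neq0$.
\end{lemma}

\begin{proof}
Take a chain as in Definition~\ref{def:numerical}, and let $j$ be maximal with $\V\subseteq\Z_j$. Then $j<k$. Choose a weight $\theta$ on $\Z_j$ such that $\Z_{j+1}$ is Serre in $(\Z_j)_\theta$. The objects of $\Z$ are $\theta$-semistable, so the restriction of $\theta$ to $\V$ lies in $\Theta_\V(\Z)$.

Suppose that this restriction is zero. Applying Lemma~\ref{lem:face} to $\Z\subseteq\V\subseteq\Z_j$ gives $\V\subseteq\Z_j(\Z,\theta)$. The right hand side is contained in $\Z_{j+1}$, because $\Z_{j+1}$ is a Serre subcategory of $(\Z_j)_\theta$ containing $\Z$. This contradicts the choice of $j$.
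\end{proof}

\subsection{$\tau$-exceptional sequences and flags}

Let $M$ be a basic module with $\Hom(M,\tau M)=0$, that is, a \emph{$\tau$-rigid} module. Let $P$ be a basic projective module with $\Hom(P,M)=0$. The associated \emph{$\tau$-perpendicular category} is
$$\J(M,P)=\{N\in\mods\Lambda\mid\Hom(M,N)=\Hom(N,\tau M)=\Hom(P,N)=0\},$$
and we write $\J(M)=\J(M,0)$. It is wide and equivalent to the module category of a finite-dimensional algebra. Its rank is $n$ minus the number of indecomposable summands of $M\oplus P$; see \cite{jasso} and \cite[Thm.~4.12]{dirrt}. The construction can therefore be repeated inside such a category $\W$, where we denote it by $\J_\W$.

The following is contained in \cite{bst,yur}. We include the short argument.

\begin{lemma}\label{lem:tauperp}
Every $\tau$-perpendicular category is stable in $\mods\Lambda$.
\end{lemma}

\begin{proof}
Let $P_1\to P_0\to M\to0$ be a minimal projective presentation. By \cite[Prop.~2.4]{air}, the weight $\theta=\dim\Hom(P_0,-)-\dim\Hom(P_1\oplus P,-)$ satisfies
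$$\theta(N)=\dim\Hom(M,N)-\dim\Hom(N,\tau M)-\dim\Hom(P,N).$$
Let $B$ be simple in $\J(M,P)$, so that $\theta(B)=0$. For a submodule $X$ of $B$ we have $\Hom(M\oplus P,X)=0$, and so $\theta(X)=-\dim\Hom(X,\tau M)\leq0$. If equality holds, then $X\in\J(M,P)$, and hence $X=0$ or $X=B$. Thus $B$ is $\theta$-stable.
\end{proof}

A sequence $(X_1,\dots,X_n)$ of indecomposable modules is a \emph{complete $\tau$-exceptional sequence} \cite{bm} if, starting from $\W_n=\mods\Lambda$, each $X_i$ is $\tau$-rigid in $\W_i$, where $\W_{i-1}=\J_{\W_i}(X_i)$.

\begin{definition}\label{def:flag}
A \emph{complete flag} is a chain $0=\W_0\subset\W_1\subset\cdots\subset\W_n=\mods\Lambda$ of wide subcategories with $\rk\W_i=i$. It is \emph{numerical} if all its terms are. Two complete flags are related by a \emph{mutation at $i$} if they agree except possibly in the term $\W_i$.
\end{definition}

We write $\varphi_i$ and $\psi_i$ for the left and right mutation operators of \cite{bhm}. They are partially defined, and they replace the pair $(X_i,X_{i+1})$ by another $\tau$-exceptional pair in $\W_{i+1}$.

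\begin{proposition}\label{prop:flags}
The map $(X_1,\dots,X_n)\mapsto(\W_0,\dots,\W_n)$ is an injection from complete $\tau$-exceptional sequences to complete numerical flags. Whenever $\varphi_i$ or $\psi_i$ is defined, it acts on the flag by a mutation at $i$.
\end{proposition}

\begin{proof}
We have $\rk\W_i=i$, and $\W_{i-1}$ is stable in $\W_i$ by Lemma~\ref{lem:tauperp}. An indecomposable $\tau$-rigid module is determined by its $\tau$-perpendicular category \cite[Thm.~2.14]{bhm}, so $X_i$ is determined by $\W_{i-1}\subset\W_i$. Finally, $\varphi_i$ and $\psi_i$ fix $X_j$ for $j\neq i,i+1$, and they preserve $\W_{i-1}$ by \cite[Cor.~5.3]{bhm}. Hence they preserve $\W_j$ for all $j\neq i$.
\end{proof}

\subsection{Topology of posets}

Topological statements about a poset refer to its order complex. A space is \emph{$m$-connected} if it is nonempty and its homotopy groups $\pi_i$ vanish for $i\leq m$. Thus $(-1)$-connected means nonempty. By convention, every space is $m$-connected for $m\leq-2$, and the empty space is the sphere of dimension $-1$. We use the following standard facts; see \cite{bjo,qui}.

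\begin{itemize}
\item[(T1)] Order-preserving maps $f,g\colon P\to Q$ with $f\leq g$ are homotopic. In particular, a poset with a maximum or a minimum is contractible. If $f\colon P\to P$ is order-preserving with $f\geq\mathrm{id}$ or $f\leq\mathrm{id}$, then $P\simeq f(P)$.
\item[(T2)] The join of a $p$-connected and a $q$-connected complex is $(p+q+2)$-connected. A join with a contractible factor is contractible.
\item[(T3)] Let $z\in P$. Then $P$ is obtained from $P\setminus\{z\}$ by attaching a cone on the \emph{link} $L=P_{<z}*P_{>z}$. If $P\setminus\{z\}$ is $m$-connected and $L$ is $(m-1)$-connected, then $P$ is $m$-connected. If $P$ and $L$ are $m$-connected, then so is $P\setminus\{z\}$.
\end{itemize}

A graded poset with a minimum and a maximum is \emph{homotopy Cohen--Macaulay} if every open interval $(x,y)$ is $(d-3)$-connected, where $d$ is the difference between the ranks of $y$ and $x$. Since such an interval has dimension $d-2$, it is then homotopy equivalent to a wedge of $(d-2)$-spheres.

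\section{Transitivity for arbitrary algebras}\label{sec2}

We now prove the main results. We work with any family of numerical subcategories that is closed under two operations, and with flags between any two of its members. The family of all numerical subcategories gives the statements in the introduction, and a smaller family gives the hereditary case.

\begin{definition}\label{def:closed}
A set $\FF$ of numerical subcategories is \emph{closed} if it satisfies the following.
\begin{itemize}
\item[(C1)] Every Serre subcategory of a member of $\FF$ lies in $\FF$.
\item[(C2)] If $\W\subseteq\V$ lie in $\FF$ and $\theta\in\Theta_\V(\W)$, then $\V(\W,\theta)\in\FF$.
\end{itemize}
\end{definition}

Both operations produce a subcategory which is stable in a member of $\FF$. Hence the set of all numerical subcategories is closed.

\begin{lemma}\label{lem:finite_family}
Let $\FF$ be closed and let $\FF_0\subseteq\FF$ be finite. Then there is a finite closed set $\FF'$ with $\FF_0\subseteq\FF'\subseteq\FF$, such that every simple object of a member of $\FF'$ is a subquotient of a simple object of a member of $\FF_0$.
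\end{lemma}

\begin{proof}
Let $\BB$ be the smallest set of bricks which contains the simple objects of all members of $\FF_0$ and satisfies $\BB(B)\subseteq\BB$ for all $B\in\BB$. Each $\BB(B)$ is finite by Lemma~\ref{lem:finite}, and its elements other than $B$ are subquotients of $B$ of smaller length. So $\BB$ is finite. Let $\FF'$ consist of those $\Z\in\FF$ with $\simp\Z\subseteq\BB$. This set is finite and satisfies (C1). It satisfies (C2) because the simple objects of $\V(\W,\theta)$ are composition factors, in the wide subcategory $\V_\theta$, of simple objects of $\W$.
\end{proof}

We first order a closed set by inclusion, and study the refinements of one member inside another.

\begin{lemma}\label{lem:refinements}
Let $\FF$ be closed, and let $\W\subsetneq\V$ be members of $\FF$ such that $\V$ refines $\W$. Then the poset
$$R(\W,\V)=\{\Z\in\FF\mid\W\subsetneq\Z\subsetneq\V\text{ and $\Z$ refines $\W$}\}$$
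is $(\rk\V-\rk\W-3)$-connected.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_\V(\W)$. This cone contains no line, and it is nonzero by Lemma~\ref{lem:nonzero}. Let $F$ be a nonzero face of $\Theta$, and let $\theta$ lie in the relative interior of $F$. Then $\theta$ belongs to a face of $\Theta$ if and only if that face contains $F$. By Lemma~\ref{lem:face}, every refinement $\Z\subseteq\V$ of $\W$ therefore satisfies
\begin{equation}\label{eq:galois}
\Z\subseteq\V(\W,\theta)\quad\Longleftrightarrow\quad F\subseteq\Theta_\V(\Z).
\end{equation}
So $\V(\W,\theta)$ is the largest such refinement with $F\subseteq\Theta_\V(\Z)$. In particular it depends only on $F$, and we denote it by $\Z_F$. We have $\Z_F\in\FF$ by (C2), and $\Z_F\neq\V$ because the nonzero weight $\theta$ vanishes on $\Z_F$.

Let $\Phi$ be the poset of nonzero faces $F$ with $\Z_F\neq\W$. Then $F\mapsto\Z_F$ maps $\Phi$ to $R(\W,\V)$. Conversely, let $\Z\in R(\W,\V)$. Since $\V$ refines $\Z$, the face $\Theta_\V(\Z)$ is nonzero by Lemma~\ref{lem:nonzero}. It lies in $\Phi$, because \eqref{eq:galois} gives $\Z_{\Theta_\V(\Z)}\supseteq\Z\supsetneq\W$. The maps $F\mapsto\Z_F$ and $\Z\mapsto\Theta_\V(\Z)$ reverse inclusions, and they satisfy $\Z\subseteq\Z_{\Theta_\V(\Z)}$ and $F\subseteq\Theta_\V(\Z_F)$. By (T1), we conclude that $R(\W,\V)\simeq\Phi$. There are now two cases.

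Case 1: Suppose that $\Z_\Theta\neq\W$. Then $\Theta$ is the maximum of $\Phi$, so $\Phi$ is contractible.

Case 2: Suppose that $\Z_\Theta=\W$. Let $L$ be the space of weights on $\V$ which vanish on $\simp\W$, so that $\dim L\geq\rk\V-\rk\W$. Inside $L$, the cone $\Theta$ is defined by the inequalities $\theta(X)\leq0$, where $X$ is a proper nonzero subobject in $\V$ of some $B\in\simp\W$. Only finitely many of these inequalities are distinct. For $\theta$ in the relative interior of $\Theta$ every such $B$ is stable, so they are all strict. Hence $\dim\Theta=\dim L$.

At a point of a proper face $F$, at least one of the inequalities is an equality. So some $B$ is not stable there, and $\Z_F\neq\W$ if $F\neq0$. Thus $\Phi$ consists of all nonzero proper faces of $\Theta$. It is therefore the face poset of the boundary of a polytope of dimension $\dim L-1$. This boundary is a sphere of dimension $\dim L-2\geq\rk\V-\rk\W-2$, and the result follows.
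\end{proof}

To pass from refinements to all intermediate subcategories, we add these one at a time in the order given by Lemma~\ref{lem:size}. This is a Morse-theoretic argument in the style of \cite{bb}.

\begin{proposition}\label{prop:interval}
Let $\FF$ be finite and closed, and let $\W\subsetneq\V$ be members of $\FF$. Then the poset
$$I=\{\Z\in\FF\mid\W\subsetneq\Z\subsetneq\V\},$$
ordered by inclusion, is $(\rk\V-\rk\W-3)$-connected.
\end{proposition}

\begin{proof}
Write $d=\rk\V-\rk\W$. For $\Z\in I$, let $S_\Z$ be the set of proper Serre subcategories of $\Z$ which lie in $I$, and let $R_\Z$ be the set of proper refinements of $\Z$ which lie in $I$. We first describe these two posets, using (C1) throughout.

Every element of $S_\Z$ contains $\supp_\Z\W$. This gives three possibilities.
\begin{itemize}
\item[(S1)] If $\Z$ refines $\W$, then $S_\Z$ is empty.
\item[(S2)] If $\W$ is Serre in $\Z$, then $S_\Z$ is the proper part of a Boolean lattice of rank $\rk\Z-\rk\W$. It is a sphere of dimension $\rk\Z-\rk\W-2$.
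\item[(S3)] Otherwise $S_\Z$ has the minimum $\supp_\Z\W$, and is contractible.
\end{itemize}
Similarly, every element of $R_\Z$ is contained in $\supp_\V\Z$.
\begin{itemize}
\item[(R1)] If $\Z$ is Serre in $\V$, then $R_\Z$ is empty.
\item[(R2)] If $\V$ refines $\Z$, then $R_\Z=R(\Z,\V)$. It is $(\rk\V-\rk\Z-3)$-connected by Lemma~\ref{lem:refinements}.
\item[(R3)] Otherwise $R_\Z$ has the maximum $\supp_\V\Z$, and is contractible.
\end{itemize}
Call $\Z$ \emph{good} if it satisfies (S3), or (R3), or both (S2) and (R2). By (T2), the join $S_\Z*R_\Z$ is $(d-4)$-connected for every good $\Z$.

Next we choose a subposet $I_0\subseteq I$ with the following properties: $I_0$ is $(d-3)$-connected, it contains $S_\Z\cup R_\Z$ for each $\Z\in I_0$, and every element outside $I_0$ is good.

Case 1: Suppose that $\W$ is Serre in $\V$. Let $I_0$ consist of the Serre subcategories of $\V$ in $I$. This is a sphere of dimension $d-2$. For $\Z\in I_0$ we have $S_\Z\subseteq I_0$ and $R_\Z=\emptyset$. An element outside $I_0$ satisfies (S2) and does not satisfy (R1), so it is good.

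Case 2: Suppose that $\V$ refines $\W$. Let $I_0=R(\W,\V)$, which is $(d-3)$-connected by Lemma~\ref{lem:refinements}. For $\Z\in I_0$ we have $S_\Z=\emptyset$ and $R_\Z\subseteq I_0$. An element outside $I_0$ satisfies (R2) and does not satisfy (S1), so it is good.

Case 3: Suppose that $\W\subsetneq\supp_\V\W\subsetneq\V$. Let $I_0$ consist of the single element $\supp_\V\W$, which satisfies (S1) and (R1). It is the only element of $I$ satisfying both. No element satisfies (S2) and (R1), since $\W$ is not Serre in $\V$. No element satisfies (S1) and (R2), since $\V$ does not refine $\W$. Hence all other elements are good.

Now list first the elements of $I_0$ and then the other elements of $I$, in each case in weakly increasing order of $\|\cdot\|$. By Lemma~\ref{lem:size} and the choice of $I_0$, we have:
\begin{equation}\label{eq:precede}
\text{for each $\Z\in I$, all elements of $S_\Z\cup R_\Z$ precede $\Z$.}
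\end{equation}
We build $I$ from $I_0$ by adding the remaining elements in this order. When $\Z$ is added, its link is $D*U$, where $D$ consists of the earlier elements contained in $\Z$ and $U$ consists of the earlier elements containing $\Z$. By \eqref{eq:precede} we have $S_\Z\subseteq D$ and $R_\Z\subseteq U$.

Let $\Y\in D$. Then $\Z$ does not refine $\Y$, since otherwise $\Z\in R_\Y$ would precede $\Y$. So $\supp_\Z\Y\in S_\Z$. The map $\Y\mapsto\supp_\Z\Y$ preserves inclusions, satisfies $\Y\subseteq\supp_\Z\Y$, and fixes $S_\Z$. Hence $D\simeq S_\Z$ by (T1).

Let $\Y\in U$. Then $\Z$ is not Serre in $\Y$, since otherwise $\Z\in S_\Y$ would precede $\Y$. So $\supp_\Y\Z\in R_\Z$. The map $\Y\mapsto\supp_\Y\Z$ preserves inclusions by \eqref{eq:supp}, satisfies $\supp_\Y\Z\subseteq\Y$, and fixes $R_\Z$. Hence $U\simeq R_\Z$.

Thus the link of $\Z$ is homotopy equivalent to $S_\Z*R_\Z$, which is $(d-4)$-connected because $\Z$ is good. By (T3), the poset remains $(d-3)$-connected at each step.
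\end{proof}

Since rank is not monotone, a chain in $I$ need not be part of a flag. The next lemma allows us to discard all inclusions which do not increase the rank. Its proof uses a mapping cylinder of posets, as in Barmak's proof \cite{bar} of Quillen's fibre theorem.

\begin{lemma}\label{lem:grading}
Let $(P,<)$ be a finite poset and let $\rho\colon P\to\mathbb Z$ be any function. Suppose that the open interval $(x,y)$ is $(\rho(y)-\rho(x)-3)$-connected for all $x<y$. Write $x\prec y$ if $x<y$ and $\rho(x)<\rho(y)$. Then, for all $x<y$ and all integers $b$ with $\rho(x)<b\leq\rho(y)$, the set
$$Q_b(x,y)=\{z\in P\mid x<z<y\text{ and }\rho(x)<\rho(z)<b\},$$
ordered by $\prec$, is $(b-\rho(x)-3)$-connected.
\end{lemma}

\begin{proof}
We use induction on the number of elements of $I=(x,y)$. Write $Q=Q_b(x,y)$, $a=\rho(x)$ and $m=b-a-3$.

Let $C$ be the disjoint union of $(Q,\prec)$ and $(I,<)$, where in addition $q\in Q$ is placed below $z\in I$ whenever $q\leq z$ in $P$. This is a poset. The map which fixes $I$ and sends each $q\in Q$ to its copy in $I$ is order-preserving and lies above the identity. So $C\simeq I$ by (T1), and $C$ is $m$-connected.

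We remove the elements of $I$ from $C$ one at a time, always choosing a minimal one among those that remain. When $z$ is removed, its link is $T_z*(z,y)$, where
$$T_z=\{q\in Q\mid q\leq z\}$$
is ordered by $\prec$. By (T3), it is enough to show that each of these links is $m$-connected.

If $\rho(z)\leq a$, then $(z,y)$ is $m$-connected by assumption. If $\rho(z)\geq b$, then $T_z=Q_b(x,z)$ is $m$-connected by the induction hypothesis. In both cases the link is $m$-connected by (T2).

Suppose that $a<\rho(z)<b$, so that $z\in T_z$. The elements $q\in T_z$ with $\rho(q)<\rho(z)$, together with $z$, form a subposet with maximum $z$, which is contractible. Add the other elements $q$ of $T_z$ in weakly increasing order of $\rho(q)$. When $q$ is added, no element above it for $\prec$ is present, and the elements below it form $Q_{\rho(q)}(x,q)$. By the induction hypothesis this link is $(\rho(q)-a-3)$-connected, and hence $(\rho(z)-a-3)$-connected. So $T_z$ is $(\rho(z)-a-2)$-connected by (T3). Finally, (T2) shows that $T_z*(z,y)$ has connectivity at least
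$$(\rho(z)-a-2)+(\rho(y)-\rho(z)-3)+2=\rho(y)-a-3\geq m. \qedhere$$
\end{proof}

For wide subcategories of finite rank, we write $\W\prec\V$ if $\W\subseteq\V$ and $\rk\W<\rk\V$. We can now prove the first of our two main results.

\begin{theorem}\label{thm:CM}
Let $\Lambda$ be any finite-dimensional algebra, let $\FF$ be a closed set of numerical subcategories, and let $\W\prec\V$ be members of $\FF$. Then the interval $[\W,\V]$ of $(\FF,\prec)$ is graded by rank and is homotopy Cohen--Macaulay.

In particular, the complete numerical flags are the maximal chains of a homotopy Cohen--Macaulay poset, whose proper part is homotopy equivalent to a wedge of $(n-2)$-spheres.
\end{theorem}

\begin{proof}
We claim that the open interval $(\W,\V)$ of $(\FF,\prec)$ is $(\rk\V-\rk\W-3)$-connected. Suppose first that $\FF$ is finite. By Proposition~\ref{prop:interval}, Lemma~\ref{lem:grading} applies to $P=(\FF,\subseteq)$ and $\rho=\rk$. Taking $b=\rk\V$ gives the claim.

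In general, Lemma~\ref{lem:finite_family} shows that any finitely many elements of the open interval lie, together with $\W$ and $\V$, in a finite closed subset of $\FF$. A map from a sphere to the order complex meets only finitely many simplices. So the claim follows from the finite case.

The claim applies to every pair $\W\prec\V$ in $\FF$. In particular, the open interval is nonempty whenever $\rk\V-\rk\W\geq2$. Hence every cover relation raises the rank by one, and the first statement follows. For the second, let $\FF$ be the set of all numerical subcategories, and take $\W=0$ and $\V=\mods\Lambda$.
\end{proof}

Transitivity is an immediate consequence.

\begin{theorem}\label{thm:transitive}
Let $\Lambda$ be any finite-dimensional algebra, let $\FF$ be a closed set of numerical subcategories, and let $\W\prec\V$ be members of $\FF$. Then any two maximal chains of the interval $[\W,\V]$ of $(\FF,\prec)$ are connected by a finite sequence of maximal chains in which consecutive members differ in one term.

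In particular, mutation of complete numerical flags is transitive, and the flags of any two complete $\tau$-exceptional sequences are connected by mutations. The intermediate flags can be chosen so that all their simple objects are subquotients of simple objects of terms of the two given flags.
\end{theorem}

\begin{proof}
We use induction on $d=\rk\V-\rk\W$. For $d\leq2$ a maximal chain has at most one term other than $\W$ and $\V$, so there is nothing to prove. Let $d\geq3$. If two maximal chains share a term $\Z\neq\W,\V$, then they are connected, by the induction hypothesis for $[\W,\Z]$ and $[\Z,\V]$. Any two comparable elements lie on a common maximal chain, and the open interval $(\W,\V)$ is connected by Theorem~\ref{thm:CM}. It follows that all maximal chains are connected.

The second statement follows by taking all numerical subcategories and using Proposition~\ref{prop:flags}. For the last statement, apply the first to the finite closed set which Lemma~\ref{lem:finite_family} associates with the terms of the two flags.
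\end{proof}

We finish by explaining how the $\tau$-tilting finite and hereditary cases fit in. In both of them, all flags involved come from $\tau$-exceptional sequences.

\begin{corollary}\label{cor:finite}
Let $\Lambda$ be $\tau$-tilting finite. Then the lattice of wide subcategories of $\mods\Lambda$ is homotopy Cohen--Macaulay. Any two complete $\tau$-exceptional sequences are connected by a sequence of such sequences, in which each step changes only two adjacent terms.
\end{corollary}

\begin{proof}
Every wide subcategory is $\tau$-perpendicular, and is equivalent to the module category of a $\tau$-tilting finite algebra; see \cite{dirrt} or \cite[Thm.~1.1]{bhm2}. So all wide subcategories are numerical by Lemma~\ref{lem:tauperp}. Applying the same facts inside a wide subcategory $\V$, we see that proper wide subcategories of $\V$ have smaller rank. Hence $\prec$ is strict inclusion, and the first statement follows from Theorem~\ref{thm:CM}.

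We also see that a wide subcategory of $\V$ of rank $\rk\V-1$ has the form $\J_\V(X)$ with $X$ indecomposable, noting that $\J(0,P)=\J(P)$ for $P$ projective. So the injection in Proposition~\ref{prop:flags} is a bijection onto the set of all complete flags. Since $X_j$ is determined by $\W_{j-1}\subset\W_j$, a mutation at $i$ changes only $X_i$ and $X_{i+1}$. Now apply Theorem~\ref{thm:transitive}.
\end{proof}

Each step in Corollary~\ref{cor:finite} exchanges two $\tau$-exceptional pairs in $\W_{i+1}$ with the same $\tau$-perpendicular category. By the case of pairs in \cite[Thm.~2.6]{bhm2}, it is a power of $\varphi_i$. So we recover the general case of that theorem from the case of pairs.

\begin{corollary}\label{cor:hereditary}
Let $\Lambda$ be hereditary and let $\Bbbk$ be algebraically closed. Then the wide subcategories generated by exceptional sequences form a closed set. Hence Theorems~\ref{thm:CM} and~\ref{thm:transitive} hold for flags of such subcategories.
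\end{corollary}

\begin{proof}
By \cite{cb}, these subcategories are the perpendicular categories of rigid modules, and each is equivalent to the category of representations of an acyclic quiver. They are numerical by Lemma~\ref{lem:tauperp}. Conversely, if a wide subcategory of finite rank has an acyclic $\Ext$-quiver, then its simple objects can be ordered to form an exceptional sequence. This gives (C1).

For (C2), it is enough to show that every refinement $\Z$ of such a subcategory $\W$ has an acyclic $\Ext$-quiver $\Gamma$. The category $\Z$ is a hereditary length category over $\Bbbk$ with finite-dimensional $\Hom$ and $\Ext^1$ spaces. By Gabriel's theorem \cite{gab}, it is equivalent to the category of finite-dimensional nilpotent representations of $\Gamma$. A projective generator of $\W$ corresponds to a rigid nilpotent representation $N$ of $\Gamma$, which is nonzero at every vertex because $\Z$ refines $\W$.

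As $N$ is rigid, its orbit is dense in the space of all representations of $\Gamma$ with the same dimension vector. If $\Gamma$ had an oriented cycle, the trace along a shortest one would be a nonzero polynomial function on this space which vanishes on the orbit of $N$. This is impossible.
\end{proof}

As before, this reduces the theorem of Crawley-Boevey \cite{cb} to the case of exceptional pairs.

\begin{remark}\label{rem:example}
In general the $\tau$-perpendicular categories do not form a closed set. Let $\Lambda$ be given by the quiver with arrows $a,a'\colon1\to2$ and $b,b'\colon2\to3$, and the relations $ba'=b'a=b'a'=0$. The path $ba$ spans the space of maps between the indecomposable projectives at $3$ and at $1$, so the cokernel $M$ of the corresponding map is $\tau$-rigid. The category $\J(M)$ consists of the representations on which $ba$ acts bijectively.

Let $B$ be the uniserial module of length three on which $a$ and $b$ act nontrivially and $a'$ and $b'$ act as zero. Then $B$ is simple in $\J(M)$, so $0\subset\Filt B\subset\J(M)\subset\mods\Lambda$ is the flag of a complete $\tau$-exceptional sequence. There are exactly two refinements strictly between $\Filt B$ and $\mods\Lambda$. Their simple objects are $\{\operatorname{rad}B,\ B/\operatorname{rad}B\}$ and $\{\operatorname{soc}B,\ B/\operatorname{soc}B\}$, and they correspond to the two extreme rays of $\Theta_{\mods\Lambda}(\Filt B)$. Each contains a homogeneous tube of a Kronecker quiver as a Serre subcategory, so neither is $\tau$-perpendicular. Thus Lemma~\ref{lem:refinements} fails for $\tau$-perpendicular categories alone.
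\end{remark}

\end{document}
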